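# Good frames from categoricity, by end extensions

Claude

*Autonomous unpublished manuscript*

## §0 Introduction

The background is Shelah's

**0.1 Conjecture.** The categoricity spectrum of an abstract elementary class (a.e.c.) is either bounded or contains every sufficiently large cardinal.

The main result of [Sh 734], Theorem 4.10 there, is a step toward the conjecture that assumes no amalgamation. We give a short proof of it. Write $E(I)$ for $\mathrm{EM}_{\tau(\mathfrak K)}(I,\Phi)$, and $K^*$ for the class of models isomorphic to some $E(I)$.

**0.2 Theorem** (Shelah). Assume:

- (a) $\mathfrak K$ is an a.e.c. and $\Phi\in\Upsilon^{\rm or}_{\mathfrak K}$;
- (b) $\mathrm{LS}(\mathfrak K)<\lambda=\beth_\lambda<\mu$ and $\mathrm{cf}(\lambda)=\aleph_0$;
- (c) if $M\le_{\mathfrak K}N$ are in $K^*_\mu$, then $M\prec_{\mathbb L_{\infty,\theta}[\mathfrak K]}N$ for all $\theta<\lambda$;
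- (d) $\lambda$ is a limit of cardinals $\nu=\beth_\nu<\lambda$ of cofinality $\aleph_0$.

Then $\mathfrak K^*_\lambda=(K^*_\lambda,\le_{\mathfrak K})$ is a categorical $\lambda$-a.e.c. with amalgamation, and $\mathfrak s_\lambda$ (Definition 3.2) is a full good $\lambda$-frame on it.

These are Shelah's assumptions, less pseudo solvability in $\mu$, which we do not need. The whole proof is 0.5 together with §§1–3.

The last two sections are supplements. The introduction of [Sh 734] announces the theorem for every categoricity cardinal $\mu$, with few exceptions. That version rests on §2 there, in which Boney and Vasey [BV15] found a gap. In §4 we prove it with at most one exception. In §5 we show that (d) can be dropped.

**What is simplified.** In [Sh 734] stability theory precedes amalgamation. A many-models theorem excludes the order property, and this yields non-splitting, convergent sequences of infinite tuples, and averages (1.5, 1.21–1.26 there). Types are realized by filling cuts. Amalgamation, universal extensions, limit models and unions of chains then follow one after another (1.29–1.38).

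We instead realize types in the end extension $E(I+\lambda)$, by a closing-off argument that uses no stability (1.6). A single embedding theorem then gives amalgamation, universal extensions, stability and the description of orbital types. Limit models are not needed. The order property appears once, for single elements, and is refuted by counting.

**Earlier work.** Several ideas come from [Sh 734]: infinitary types, their transfer between cardinals by Morley's method (compare our 1.2 and 1.4 with 1.14, 1.19 and 1.29 there), and the use of smaller fixed points for unions. The count in 3.3 combines Morley's [Mo65a] with Shelah's classical argument that an order produces many types. Vasey [Va16, §3] already used such a count in place of the many-models theorem. In [Va18] he builds frames without symmetry at strong limits, assuming weak amalgamation and categoricity in many smaller cardinals.

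The preprint [OAI26] presents a proof of 0.1. According to its overview, it obtains a bounded-parameter test for types, homogeneity and amalgamation at selected cardinals of countable cofinality, starting from unboundedly many categoricity cardinals. The idea of using two cardinals in §4 comes from that overview.

**0.3 Notation.**

1) We write $\le$ for $\le_{\mathfrak K}$, and "embedding" means $\le$-embedding. We use coherence and the directed form of the union axioms freely.

2) $\Phi\in\Upsilon^{\rm or}_{\mathfrak K}$ means that $\Phi$ is an EM blueprint with $|\tau_\Phi|\le\mathrm{LS}(\mathfrak K)$ such that $I\subseteq J$ implies $E(I)\le E(J)$. Elements of $E(I)$ are written $\sigma(\bar t)$, with $\sigma$ a $\tau_\Phi$-term and $\bar t$ a finite tuple from $I$.

3) $S\subseteq I$ *supports* $\bar a$ if $\bar a$ lies in $E(S)$. An order embedding $S\to J$ then carries $\bar a$ to a *copy* of it in $E(J)$. The copy is *over* $T\subseteq S$ if the embedding fixes $T$ pointwise.

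4) The *cuts* of $S$ in $I$ are the classes of points of $I\setminus S$ that lie on the same side of each member of $S$. There are at most $2^{|S|}$ cuts, and at most $|S|+1$ if $I$ is well ordered.

5) Put $h(\theta)=\beth_{(2^\theta)^+}$ and $\theta^*=h(2^\theta)$. A *$\theta$-tuple* is a sequence of length $<\theta^+$.

6) $\mathbb L_{\infty,\kappa}[\mathfrak K]$ is $\mathbb L_{\infty,\kappa}$ with the additional atomic formulas "$\bar x$ lists a $\le$-submodel". By coherence these are absolute under $\le$. Put $\mathcal L_\theta=\mathbb L_{\infty,\theta^+}[\mathfrak K]$.

We quote two classical results.

**0.4 Fact.** Let $\theta$ be infinite.

1) [ER56] A linear order of cardinality $>2^\theta$ contains a strictly monotone sequence of length $\theta^+$.

2) ([Mo65b]; see [Sh:c, VII §5]) Let $Z$ be a set of $h(\theta)$ elements in a structure whose vocabulary has size $\le\theta$. For every linear order $X$ there is a structure generated by a quantifier-free indiscernible sequence $\langle y_x:x\in X\rangle$, each finite subsequence of which has the quantifier-free type of some sequence of distinct members of $Z$.

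**0.5 Claim** (stretching an embedding). Let $\theta\ge\mathrm{LS}(\mathfrak K)$, let $I\subseteq J$, and let $f:E(I)\to E(J)$ be any embedding. Let $S\subseteq J$ have size $\le\theta$. Let $\mathcal C$ be a nonempty family of at most $\theta$ subsets of $I$, each of size $\ge h(\theta)$. Let $X$ be a linear order of size $\ge\theta$.

Then there are orders $I^*\subseteq J^*$ of size $|X|$ with $S\subseteq J^*$ and $S\cap I\subseteq I^*$, an embedding $f^*:E(I^*)\to E(J^*)$, and sets $C^*\subseteq I^*$ for $C\in\mathcal C$, such that:

- (α) if $a\in E(S\cap I)$ and $f(a)\in E(S)$, then $f^*(a)=f(a)$;
- (β) $X$ embeds in $C^*$, and each point of $C^*$ has the same position relative to $S$ as some point of $C$;
- (γ) if $S_0\subseteq S\cap I$ and $f$ is the identity on $E(S_0\cup\bigcup\mathcal C)$, then $f^*$ is the identity on $E(S_0\cup\bigcup_C C^*)$.

*Proof.* Fix $Z\subseteq J$ of size $h(\theta)$. Expand $(J,<)$ by:

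- constants for the members of $S$, and predicates for $I$ and for each $C\in\mathcal C$;
- functions $G_C:J\to C$ that are injective on $Z$;
- relations $R_{\sigma,\rho}(\bar t,\bar s)$, meaning that $\bar t$ is from $I$ and $f(\sigma(\bar t))=\rho(\bar s)$;
- for each $\sigma$, countably many functions whose values at any $\bar t$ from $I$ include a support of $f(\sigma(\bar t))$.

Apply 0.4(2) with the order $X+X^{\rm op}$. Call the result $J^*$, and let $I^*$ and $C^*$ interpret the predicates. The substructures $B$ generated by nonempty finite sets of indiscernibles form a directed family covering $J^*$, and each of them embeds in the expanded $J$. In particular $J^*$ is linearly ordered.

If $B'\subseteq J$ is an image of such a $B$, then $f$ maps $E(B'\cap I)$ into $E(B')$, and by coherence this restriction is an embedding. Hence the rule "$\sigma(\bar t)\mapsto\rho(\bar s)$ when $R_{\sigma,\rho}(\bar t,\bar s)$" defines an embedding $E(B\cap I^*)\to E(B)$. Let $f^*$ be the directed union of these embeddings.

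The map $x\mapsto G_C(y_x)$ is injective, and it is monotone by indiscernibility. So $X$ embeds in $C^*$. The remaining assertions are read off from the embeddings $B\to J$. $\square_{0.5}$

## §1 Amalgamation by end extensions

Our aim is to embed every extension of $E(I)$ in $K^*_\lambda$ into $E(I+\lambda)$, with a prescribed value on a small tuple.

**1.1 Hypothesis.** Clauses (a)–(c) of 0.2 hold. *Small* means of size $<\lambda$. The letters $\theta,\chi$ denote small cardinals $\ge\mathrm{LS}(\mathfrak K)$; then $\theta^*$ is small too.

**1.2 Claim.** If $M\le N$ are in $K^*$ and $h(\theta)\le\|M\|\le\|N\|\le\mu$, then $M\prec_{\mathcal L_\theta}N$.

*Proof.* First,

$(*)_1$ for index orders of size $\mu$, a tuple and its copies have the same $\mathcal L_\theta$-type.

[Why? Amalgamate the two orders over the support and use (c).]

$(*)_2$ If $I\subseteq J$, $|I|\ge h(\theta)$ and $|J|=\mu$, then $E(I)\prec_{\mathcal L_\theta}E(J)$.

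[Why? We use the Tarski–Vaught test. Suppose $E(J)\models\exists\bar y\,\varphi(\bar a,\bar y)$, where $\bar a$ has a support $S\subseteq I$ of size $\le\theta$. By 0.4(1), $I$ contains a monotone $\theta^+$-sequence, say increasing. A tail of it lies in one cut of $S$. Let $J'$ be $S$ with a copy of $\mu$ inserted at that cut.

By $(*)_1$ there is a witness $\bar b$ in $E(J')$. It uses a subset of $\mu$ of order type $<\theta^+$, so it has a copy over $S$ in $E(I)$. By $(*)_1$ this copy is a witness in $E(J)$.]

So $(*)_1$ holds for all index orders with sizes in $[h(\theta),\mu]$.

Now let $f:E(I)\to E(J)$ represent $M\le N$, and let $\bar a$ be a $\theta$-tuple in $E(I)$. Replacing $J$ by $I+J$, we may assume $I\subseteq J$. Apply 0.5 with $\mathcal C=\{I\}$ and $X=\mu$. This gives an embedding between members of $K^*_\mu$ that sends a copy of $\bar a$ to a copy of $f(\bar a)$. By (c) these copies have the same $\mathcal L_\theta$-type, and hence so do $\bar a$ and $f(\bar a)$. $\square_{1.2}$

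**1.3 Definition.** For small tuples in members of $K^*_\lambda$, write $\bar a\equiv^\chi_A\bar b$ if they satisfy the same $\mathcal L_\chi$-formulas with parameters from $A$. If this holds for every $\chi$, write $\bar a\equiv_A\bar b$ and say that they have the same *type* over $A$. We omit $A$ when it is empty.

By 1.2, embeddings within $K^*_\lambda$ preserve types, and copies have equal types. We use this without comment.

**1.4 Claim.** Let $|J|=\lambda$ and let $\bar b,\bar b'$ be $\theta$-tuples in $E(J)$.

1) If $\bar b\equiv^{\theta^*}\bar b'$, then $\bar b\equiv\bar b'$.

2) Let $I\subseteq J$ have size $\lambda$, with $\lambda$ points of $I$ between any two of its points. If $\bar b\equiv^{\theta^*}_{E(I)}\bar b'$, then $\bar b\equiv_{E(I)}\bar b'$.

*Proof.* 2) Take a support $S$ of $\bar b\bar b'$ of size $\le\theta$. Each cut of $S$ meets $I$ in $0$, $1$ or $\lambda$ points. Let $\mathcal D$ be the family of intersections of size $\lambda$, and add the one-point intersections to $S$. Now $|S|,|\mathcal D|\le2^\theta$. For $D\in\mathcal D$ choose $C_D\subseteq D$ of size $\theta^*$, and put $P=(S\cap I)\cup\bigcup_D C_D$.

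A single $\mathcal L_{\theta^*}$-formula over $E(P)$ says of $\bar x$ that some embedding of $E(P\cup S)$ fixes $E(P)$ and sends $\bar b$ to $\bar x$: it asserts the existence of a $\le$-submodel with the appropriate atomic diagram. This formula holds of $\bar b$, hence of $\bar b'$. Let $f:E(P\cup S)\to E(J)$ be the resulting embedding.

Stretch $f$ by 0.5, with $2^\theta$ for $\theta$, with $\mathcal C=\{C_D:D\in\mathcal D\}$, and with $X=I$. By (β), $I\cup S$ embeds over $S$ into the new domain order, each $D$ going into $C_D^*$. This sends any small $\bar c$ from $E(I)$ to a copy $\bar c^*$, which $f^*$ fixes by (γ). Since $f^*(\bar b)=\bar b'$,
$$\bar b\bar c\equiv\bar b\bar c^*\equiv\bar b'\bar c^*\equiv\bar b'\bar c.$$

1) Take a support $P\subseteq J$ of $\bar b\bar b'$ of size $\theta^*$. In the same way, some embedding $E(P)\to E(J)$ sends $\bar b$ to $\bar b'$. Stretch it with $\mathcal C=\{P\}$ and $X=\lambda$. $\square_{1.4}$

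**1.5 Claim.** Let $M=\bigcup_n M_n$ and $N=\bigcup_n N_n$ have size $\lambda$, where both are unions of $\le$-increasing $\omega$-chains in $K^*$.

1) $M\cong N$. In particular $K^*_\lambda$ is categorical, and $M\in K^*_\lambda$.

2) If $\bar a$ in $M$ and $\bar b$ in $N$ are small and $\bar a\equiv\bar b$, then some isomorphism $M\to N$ sends $\bar a$ to $\bar b$. In particular, if $M\le N$, then $M$ and $N$ are isomorphic over any small subset of $M$.

*Proof.* Consider small tuples that lie in some $M_n$ or $N_n$. By 1.2, the truth value of each formula at such a tuple is eventually constant along the chain. Write $\bar a\sim\bar b$ if all the eventual values agree.

For every $k$, the models $M_k$ and $N_k$ embed in a common member of $K^*_\lambda$: take the sum of their index orders and $\lambda$. So by 1.2 the empty tuples are $\sim$-equivalent. By 1.2 and 1.4(1), two $\theta$-tuples are $\sim$-equivalent as soon as their eventual $\mathcal L_{\theta^*}$-types agree.

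Suppose $\bar a\sim\bar b$, and let $\bar a\bar c$ be a $\theta$-tuple in some $M_n$. Take $k$ such that $M_k,N_k$ contain these tuples and have size $\ge h(\theta^*)$. For some $\bar d$ in $N_k$, the tuples $\bar a\bar c$ and $\bar b\bar d$ have the same $\mathcal L_{\theta^*}$-type. Otherwise, choose for each $\bar d$ a formula true of $\bar a\bar c$ and false of $\bar b\bar d$, and let $\psi$ be their conjunction; then $\exists\bar y\,\psi$ distinguishes $\bar a$ from $\bar b$. Thus $\bar a\bar c\sim\bar b\bar d$.

The other direction is symmetric. Since $\mathrm{cf}(\lambda)=\aleph_0$, we exhaust $M$ and $N$ in $\omega$ such steps. For 2), use constant chains and start from $\bar a,\bar b$. $\square_{1.5}$

The next claim replaces the theory of convergent sequences.

**1.6 Main Claim.** Let $M=E(I)\le N$ be in $K^*_\lambda$, let $\bar b$ be a $\chi$-tuple in $N$, and let $S\subseteq I$ be small. There is a small $I_0$ with $S\subseteq I_0\subseteq I$ such that, for every $\bar b'$ in $E(I_0+\lambda)\le E(I+\lambda)$,
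$$\bar b'\equiv_{E(I_0)}\bar b\quad\Longrightarrow\quad\bar b'\equiv^\chi_M\bar b.$$
Moreover, such a $\bar b'$ exists.

*Proof.* Fix a representation of each $\chi$-tuple $\bar c$ of $M$ by terms and indices. For $T\subseteq I$ of size $\le\chi$, let the *$T$-colour* of $\bar c$ consist of its terms, the quantifier-free order type of its indices over $T$, and the type of $\bar b\bar c$ in $N$.

There are at most $2^\chi$ types of $\chi$-tuples, since a type is determined by the terms and the ordering of the indices. So there are at most $2^\chi$ $T$-colours. Closing off in $\chi^+$ steps, we get $I_0\supseteq S$ of size $\le(|S|+2)^\chi$ such that, for every $T\subseteq I_0$ of size $\le\chi$, each $T$-colour that occurs in $M$ occurs in $E(I_0)$.

Suppose $\bar b'\equiv_{E(I_0)}\bar b$. Choose such a $T$ with $\bar b'$ in $E(T+\lambda)$. Given a $\chi$-tuple $\bar c$ in $M$, take $\bar c'$ in $E(I_0)$ of the same $T$-colour. The added copy of $\lambda$ lies above all of $I$, so $\bar b'\bar c'$ is a copy of $\bar b'\bar c$. Therefore
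$$\bar b'\bar c\equiv\bar b'\bar c'\equiv\bar b\bar c'\equiv\bar b\bar c.$$

Finally, 1.5(2) gives an isomorphism $N\to E(I_0+\lambda)$ over $E(I_0)$, and the image of $\bar b$ serves as $\bar b'$. $\square_{1.6}$

**1.7 Claim.** Let $M\le N_\ell$ be in $K^*_\lambda$ and let $\bar b_\ell$ be a $\theta$-tuple in $N_\ell$, for $\ell=1,2$. If $\bar b_1\equiv^{\theta^*}_M\bar b_2$, then $\bar b_1\equiv_M\bar b_2$.

*Proof.* By categoricity assume $M=E(I)$, where $I$ is the order of an ordered field of size $\lambda$. Given $\chi\ge\theta^*$, Claim 1.6 provides $\bar b'_\ell\equiv^\chi_M\bar b_\ell$ in $E(I+\lambda)$. By 1.4(2), $\bar b'_1\equiv_M\bar b'_2$. Hence $\bar b_1\equiv^\chi_M\bar b_2$. $\square_{1.7}$

**1.8 The Embedding Theorem.** Let $M=E(I)\le N$ be in $K^*_\lambda$. Let $\bar b$ in $N$ and $\bar b'$ in $E(I+\lambda)$ be small tuples, possibly empty, with $\bar b\equiv_M\bar b'$. Then some embedding $N\to E(I+\lambda)$ over $M$ sends $\bar b$ to $\bar b'$.

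*Proof.* Let $\bar c$ list a small $N_0\le N$, and say $\bar b\bar c$ is a $\theta$-tuple. Apply 1.6 to $\bar b\bar c$, with $\chi=\theta^*$ and with $S$ such that $\bar b'$ lies in $E(S+\lambda)$. By 1.5(2) there is an isomorphism $g_0:N\to E(I_0+\lambda)$ over $E(I_0)$ that sends $\bar b$ to $\bar b'$. By 1.6 and 1.7,
$$\bar b'g_0(\bar c)\equiv_M\bar b\bar c.$$
So the step can be repeated with these longer tuples.

Write $N$ as the union of an increasing chain of small $N_n\le N$, $n<\omega$. Repeating the step gives an increasing sequence of embeddings $g_n\restriction N_n$ that preserve types over $M$, and hence fix $M\cap N_n$. Their union is as required. $\square_{1.8}$

Recall that $a_1\in N_1$ and $a_2\in N_2$ have the same *orbital type* over $M$ if some amalgam of $N_1,N_2$ over $M$ identifies them. We write $\mathbf{tp}(a,M,N)$ for the orbital type in $\mathfrak K^*_\lambda$, and $\mathcal S(M)$ for the set of these types.

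**1.9 Conclusion.** $\mathfrak K^*_\lambda$ has amalgamation. Two elements have the same orbital type over $M$ iff they are $\equiv_M$-equivalent. Also $|\mathcal S(M)|\le\lambda$.

*Proof.* All extensions of $M=E(I)$ embed over $M$ in the one model $E(I+\lambda)$. This gives the first and last assertions. If $a_1\equiv_M a_2$, embed $N_1$ first, and then use 1.8 to send $a_2$ to the image of $a_1$. The converse holds because embeddings preserve types. $\square_{1.9}$

## §2 Unions of chains

Here, and only here, we use (d).

**2.1 Theorem.** Under (a)–(d), if $\langle M_i:i<\delta\rangle$ is $\le$-increasing in $K^*_\lambda$ and $\delta<\lambda^+$ is a limit ordinal, then its union $M_\delta$ is in $K^*_\lambda$.

*Proof.* We may assume that $\delta$ is regular, so $\delta<\lambda$. By 1.5(1) it suffices to prove

$(*)$ every small $A\subseteq M_\delta$ is contained in a small $N\le M_\delta$ with $N\in K^*$.

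Choose $\nu>|A|+\delta+\mathrm{LS}(\mathfrak K)$ as in (d). Hypothesis 1.1 holds with $\nu$ for $\lambda$, so 1.8 applies in $K^*_\nu$. We first note:

$\odot$ If $|J|=\nu$ and $i<\delta$, then any embedding $g:E(J)\to M_i$ extends to an embedding $E(J+\nu)\to M_i$ whose range contains $A\cap M_i$.

[Why? By categoricity assume $M_i=E(\lambda+\nu^+)$. Choose $I_0$ of size $\nu$ such that $E(I_0)$ contains $A\cap M_i$ and the range of $g$. Two applications of 1.8 give embeddings
$$u:E(I_0)\to E(J+\nu),\qquad v:E(J+\nu)\to E(I_0+\nu)$$
such that $u\circ g$ and $v\circ u$ are inclusions. So $v$ extends $g$, and its range contains $E(I_0)$. As $I_0$ is bounded in $\lambda+\nu^+$, the model $E(I_0+\nu)$ embeds in $M_i$ over $E(I_0)$.]

Start with any embedding $g_0:E(\nu)\to M_0$. Use $\odot$ at successor steps and take unions at limits. This gives increasing embeddings $g_i:E(\nu\cdot(1+i))\to M_i$ for $i\le\delta$. The range of $g_\delta$ witnesses $(*)$. $\square_{2.1}$

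## §3 The good frame

**3.1 Hypothesis.** We assume 1.1 and the conclusion of 2.1.

By 1.9 we may regard $p\in\mathcal S(M)$ as a collection of formulas over $M$. The following is the frame of [Sh 734, 4.5 and 4.8].

**3.2 Definition.** Put $\kappa_1=h(\beth_2(\mathrm{LS}(\mathfrak K))^+)$, $\kappa_2=\beth_2(\kappa_1)$ and $\mathcal L=\mathbb L_{\infty,\kappa_1}[\mathfrak K]$.

1) $p\in\mathcal S(M)$ *does not split* over $A\subseteq M$ if $\varphi(x,\bar c)\in p\Leftrightarrow\varphi(x,\bar c')\in p$ whenever $\varphi\in\mathcal L$ and $\bar c,\bar c'$ are tuples in $M$, of length $<\kappa_1$, with the same $\mathcal L$-type over $A$.

2) $p$ *does not fork* over $M_0\le M$ if it does not split over some $A\subseteq M_0$ of size $\le\kappa_2$. Enlarging $A$, we may equally require that $A\le M_0$ and $A\in K^*$.

3) $\mathfrak s_\lambda$ consists of $\mathfrak K^*_\lambda$, all nonalgebraic types as basic types, and this non-forking relation restricted to them.

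Since $\kappa_1>\mathrm{LS}(\mathfrak K)^*$, Claim 1.7 shows that each $p\in\mathcal S(M)$ is determined by its $\mathcal L$-formulas.

**3.3 Claim.** Let $|J|=\lambda$, let $U\subseteq J$ be small, and let $\bar s$ be a finite tuple from $U$. Let $\bar t,\bar t'$ be increasing $n$-tuples above $\bar s$, each contained in a single cut of $U$. Then $\sigma(\bar s,\bar t)\equiv_{E(U)}\sigma(\bar s,\bar t')$ for every term $\sigma$.

*Proof.* Suppose not. Then the two cuts differ, so without loss of generality $U=U_0+V+U_1$ with $U_0<\bar t<V<\bar t'<U_1$. Note that $\bar s$ lies in $U_0$.

Let $\chi=|U|+\mathrm{LS}(\mathfrak K)$, and let $D$ be an order of size $\le\chi$ with more than $\chi$ initial segments. For example, take the eventually zero members of ${}^\partial2$, ordered lexicographically, where $\partial$ is least with $2^\partial>\chi$. Form
$$U'=U_0+\sum_{d\in D}V_d+U_1,$$
where each $V_d$ is a copy of $V$. For $\chi^+$ initial segments $x$ of $D$, insert an increasing $n$-tuple $\bar t_x$ above $U_0$ and the $V_d$ with $d\in x$, and below the rest of $U'$. Extend the result to an order $J'$ of size $\lambda$.

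Relative to $U_0+V_d+U_1$, the tuple $\bar t_x$ sits like $\bar t'$ if $d\in x$, and like $\bar t$ otherwise. So the elements $\sigma(\bar s,\bar t_x)$ realize $\chi^+$ types over $E(U')$, a set of size $\le\chi$.

But $E(J')\cong E(\lambda)$. A subset of $E(\lambda)$ of size $\le\chi$ has a support of size $\le\chi$, which has at most $\chi$ cuts. So the elements of $E(\lambda)$ realize at most $\chi$ types over it, a contradiction. $\square_{3.3}$

**3.4 Claim.**

1) Let $X,Y$ be the last two summands of $\lambda+\lambda+\lambda$, in either order, and let $\lambda$ denote the first. Let $p$ be the type over $E(\lambda\cup Y)$ of some $a\in E(\lambda\cup X)$. Then there are $b_\alpha\in E(\lambda)$, for $\alpha<\lambda$, such that for every $u\subseteq\lambda$ of size $\kappa_1$, the type $p$ does not split over $\{b_\alpha:\alpha\in u\}$.

2) For every $M\in K^*_\lambda$, every $p\in\mathcal S(M)$ has such a sequence $\langle b_\alpha:\alpha<\lambda\rangle$ in $M$.

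*Proof.* 1) Write $a=\sigma(\bar s,\bar t)$, with $\bar s$ from $\lambda$ and $\bar t$ an increasing $n$-tuple from $X$. Choose pairwise disjoint blocks $\bar t_\alpha$ of $n$ consecutive ordinals in $\lambda$, above $\bar s$. Put $b_\alpha=\sigma(\bar s,\bar t_\alpha)$.

Let $\bar c,\bar c'$ in $E(\lambda\cup Y)$ have length $<\kappa_1$ and the same $\mathcal L$-type over $\{b_\alpha:\alpha\in u\}$. They have a support $U\subseteq\lambda\cup Y$ of size $<\kappa_1$ that contains $\bar s$. Choose $\alpha\in u$ with $\bar t_\alpha$ disjoint from $U$. By 3.3, for $\varphi\in\mathcal L$,
$$\varphi(a,\bar c)\iff\varphi(b_\alpha,\bar c)\iff\varphi(b_\alpha,\bar c')\iff\varphi(a,\bar c').$$

2) Assume $M=E(\lambda)$, realize $p$ in $E(\lambda\cup X)$ by 1.8, and restrict the type in 1) to $M$. $\square_{3.4}$

**3.5 Claim.** Let $M_0\le M_1$ be in $K^*_\lambda$. Each $p\in\mathcal S(M_0)$ has exactly one extension in $\mathcal S(M_1)$ that does not fork over $M_0$. This extension is nonalgebraic if $p$ is.

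*Proof.* By 3.4(2), $p$ does not split over some $A\subseteq M_0$ of size $\le\kappa_1$. Take an isomorphism $f:M_0\to M_1$ over $A$. Then $f(p)$ does not split over $A$, and it is nonalgebraic if $p$ is. For $\bar c$ in $M_0$ we have $f^{-1}(\bar c)\equiv_A\bar c$. So $f(p)\restriction M_0$ and $p$ have the same $\mathcal L$-formulas, and they are equal.

For uniqueness, suppose that two extensions of $p$ do not split over a small $A\subseteq M_0$. By 1.5(2), each small $\bar c$ in $M_1$ has the same type over $A$ as some $\bar c'$ in $M_0$. For $\varphi\in\mathcal L$, either extension contains $\varphi(x,\bar c)$ iff $p$ contains $\varphi(x,\bar c')$. So the two are equal. $\square_{3.5}$

**3.6 Theorem.** $\mathfrak s_\lambda$ is a full good $\lambda$-frame, and $\mathfrak K^*_\lambda$ is categorical.

*Proof.* We go through the axioms of [Sh:h, II.2.1].

*(A), (B), (C): a $\lambda$-a.e.c. with a superlimit model, amalgamation, joint embedding and no maximal model.* Closure under unions is 3.1, and the other a.e.c. axioms are inherited from $\mathfrak K$. Categoricity is 1.5 and amalgamation is 1.9. The last generator of $E(\lambda+1)$ is not in $E(\lambda)$, since otherwise the last two generators of $E(\lambda+2)$ would coincide. So the unique model is not maximal, and it is superlimit in $\mathfrak K^*_\lambda$.

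*(D): basic types are invariant, nonalgebraic and dense, and there are at most $\lambda$ over each model.* The bound is in 1.9. The rest, and fullness, hold by definition.

*(E)(a), (b): invariance, non-forking of a type over its own domain, and monotonicity.* These follow from the definition, 1.2 and 3.4(2).

*(E)(e), (g): uniqueness and extension.* This is 3.5.

*(E)(c): local character.* Let $\langle M_i:i\le\delta\rangle$ be increasing and continuous, with $\delta<\lambda^+$ a limit, and let $p\in\mathcal S(M_\delta)$. Take $\langle b_\alpha:\alpha<\lambda\rangle$ from 3.4(2). As $\mathrm{cf}(\delta)+\kappa_1<\lambda$, some $M_i$ with $i<\delta$ contains $b_\alpha$ for $\kappa_1$ values of $\alpha$. Then $p$ does not fork over $M_i$.

*(E)(d): transitivity.* Suppose $p\in\mathcal S(M_2)$ does not fork over $M_1$, and $p\restriction M_1$ does not fork over $M_0$. Let $q\in\mathcal S(M_2)$ be the non-forking extension of $p\restriction M_0$. Uniqueness gives first $q\restriction M_1=p\restriction M_1$, and then $q=p$.

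*(E)(h): continuity.* In the setting of (E)(c), suppose that each $p\restriction M_i$, $i<\delta$, is basic and does not fork over $M_0$. Then $p$ is nonalgebraic, and by (E)(c) and (E)(d) it does not fork over $M_0$.

*(E)(i): non-forking amalgamation.* Let $M_0\le M_\ell$ and $a_\ell\in M_\ell\setminus M_0$, for $\ell=1,2$. Assume $M_0=E(\lambda)$. By 1.8, embed $M_1$ in $E(\lambda\cup X)$ and $M_2$ in $E(\lambda\cup Y)$, both over $M_0$. By 3.4(1), the type of the image of each $a_\ell$ over the image of $M_{3-\ell}$ does not fork over $M_0$. It is nonalgebraic by 3.5.

*(E)(f): symmetry.* Let $M_0\le M_1\le M_3$ and $a_1\in M_1\setminus M_0$. Suppose that $\mathbf{tp}(a_2,M_1,M_3)$ is basic and does not fork over $M_0$. We need a model $M_2\ge M_0$ containing $a_2$, inside an extension of $M_3$, such that the type of $a_1$ over $M_2$ does not fork over $M_0$.

Apply (E)(i) to $(M_1,a_1)$ and $(M_3,a_2)$. We get $N\ge M_1$ and an embedding $f:M_3\to N$ over $M_0$ such that neither $\mathbf{tp}(f(a_2),M_1,N)$ nor $\mathbf{tp}(a_1,f(M_3),N)$ forks over $M_0$. By uniqueness, $f(a_2)$ and $a_2$ have the same orbital type over $M_1$. So some embedding $g$ of $N$ into an extension of $M_3$ fixes $M_1$ and sends $f(a_2)$ to $a_2$. Take $M_2=g(f(M_3))$. $\square_{3.6}$

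Theorem 0.2 follows from 2.1 and 3.6.

## §4 From categoricity to clause (c)

We now derive the version of the theorem that starts from categoricity. In this section we assume only (a) and (b). Call $(\mathfrak K,\Phi)$ *pseudo $\kappa$-solvable* if $K^*_\kappa$ is categorical and closed under unions of increasing chains of length $<\kappa^+$.

Below, saturated orders are dense and have no endpoints. Recall that there are $\kappa^+$-saturated orders of size $2^\kappa$, and that every $\kappa^+$-saturated order contains one of that size.

**4.1 Claim.** Suppose $(\mathfrak K,\Phi)$ is pseudo $\mu$-solvable. Then (c) holds if either

- (i) $\mathrm{cf}(\mu)\ge\lambda$, for instance if $\mu=\mu^{<\lambda}$; or
- (ii) $(\mathfrak K,\Phi)$ is also pseudo $\mu'$-solvable for some $\mu'>\mu$.

Case (i) is [Sh 734, 2.12], and Step 1 below shortens the argument of 2.11 there.

*Proof.* Fix $\theta\in[\mathrm{LS}(\mathfrak K),\lambda)$. We show by induction that each formula of $\mathcal L_\theta$ is absolute for $\le$ on $K^*_\mu$. The only nontrivial case is $\varphi=\exists\bar y\,\psi(\bar x,\bar y)$.

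Every larger member of $K^*$ is a $\theta^+$-directed union of its $\le$-submodels in $K^*_\mu$. So, by induction on its subformulas, $\psi$ is absolute on $K^*_{\ge\mu}$. Hence $\psi$ has the same value on copies, and $\varphi$ persists upward.

Call $\bar a$ *settled* in $M$ if $\varphi(\bar a)$ either holds in $M$ or fails in every extension of $M$ in $K^*$. A settled tuple stays settled in extensions. If $\bar a$ is not settled in $M$, then $\varphi(\bar a)$ holds in some extension of the same size.

*Step 1. Suppose $\kappa\ge\mu$ and $(\mathfrak K,\Phi)$ is pseudo $\kappa$-solvable. Let $A\subseteq M\in K^*_\kappa$ with $|A|<\kappa$. Then some extension of $M$ in $K^*_\kappa$ settles all tuples from $A$.*

Otherwise let $\partial=|A|+\theta^+$. Build a continuous chain $\langle M_i:i\le\partial^+\rangle$ in $K^*_\kappa$ above $M$, and tuples $\bar a_i$ from $A$, with $\varphi(\bar a_i)$ false in $M_i$ and true in $M_{i+1}$. Identify $M_{\partial^+}$ with $E(\kappa)$.

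Take a support $W$ of $A$ of size $\le\partial$. Form $W'$ by adding the first $\theta^+$ points of each cut of $W$, or the whole cut if it is shorter. Then $|W'|\le\partial$, so $E(W')\subseteq M_i$ for some $i<\partial^+$. A witness for $\varphi(\bar a_i)$ has a copy over $W$ in $E(W')$. So $M_i\models\varphi(\bar a_i)$, a contradiction.

*Step 2. Each $M\in K^*_\mu$ has an extension in $K^*_\mu$ that settles all tuples from $M$.*

In case (i), write $M$ as an increasing union of $\mathrm{cf}(\mu)$ sets of size $<\mu$. Each $\theta$-tuple lies in one of them. Apply Step 1 to these sets in turn.

In case (ii), Step 1 gives an extension $E(J)\in K^*_{\mu'}$ that settles all tuples from $M$. By categoricity, take $J$ to be the sum of $\mu'+1$ copies of a $(\theta^*)^+$-saturated order of size $<\lambda$. Let $I$ be the union of $\mu$ of these copies, including the last, with $M\le E(I)$. Then $I$ is $(\theta^*)^+$-saturated: to separate $S_0<S_1$, work in the first copy that meets $S_1$, or in the last copy if $S_1=\emptyset$.

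We show that every $\bar a$ from $M$ is settled in $E(I)$. Suppose $f:E(I)\to E(I')$ is an embedding and $E(I')\models\psi(f(\bar a),\bar b)$. We may assume $I\subseteq I'$. Choose $S\subseteq I'$ of size $\le\theta$ that supports $f(\bar a)\bar b$, with $S\cap I$ supporting $\bar a$.

Apply 0.5 with $2^\theta$ for $\theta$, with $X=J$, and with $\mathcal C$ the family of cuts of $S\cap I$ in $I$. By (β), $J$ embeds in $I^*$ over $S\cap I$. Composing with $f^*$, we see that $\varphi(\bar a)$ holds in an extension of $E(J)$. As $\bar a$ is settled in $E(J)$, it holds in $E(J)$. By saturation a witness has a copy in $E(I)$ over $S\cap I$, so it holds in $E(I)$.

*Step 3.* Iterate Step 2 along a continuous chain of length $\theta^+$. The union is in $K^*_\mu$ and settles all its own tuples. By categoricity so does every member of $K^*_\mu$. Thus $\varphi$ is absolute. $\square_{4.1}$

**4.2 Conclusion.** Let $\mathfrak K$ be categorical in $\mu$, and let $\lambda$ satisfy (b) and (d). Then the conclusion of 0.2 holds for every $\Phi\in\Upsilon^{\rm or}_{\mathfrak K}$, except possibly when $\mathrm{cf}(\mu)<\lambda$ and $\mu$ is the only categoricity cardinal above $\lambda$.

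Such a $\Phi$ exists whenever $\mathfrak K$ has a model of size $\ge h(\mathrm{LS}(\mathfrak K))$ [Sh 394, 0.6].

*Proof.* Categoricity implies pseudo solvability. Apply 4.1(i) to $\mu$, or 4.1(ii) to the smaller of two categoricity cardinals above $\lambda$. Then apply 0.2. $\square_{4.2}$

## §5 One fixed point suffices

A longer argument in place of §2 removes (d).

**5.1 Theorem.** Theorem 2.1 holds without (d). Hence so do 0.2 and 4.2.

*Proof.* We prove $(*)$ from the proof of 2.1. Choose small cardinals $\theta_n$ with limit $\lambda$ such that $\theta_0\ge|A|+\delta+\mathrm{LS}(\mathfrak K)$ and $\theta_{n+1}\ge2^{\theta_n^*}$. Let $L_n$ be a $(\theta_n^*)^+$-saturated order of size $2^{\theta_n^*}$. An *interval* is a set $(s,t)$ with $s<t$. An order of size $\lambda$ *carries* $\langle U_n:n<\omega\rangle$ if each $U_n$ is an interval of $L_n$ and $\sum_nU_n$ is a suborder of it.

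The successor step is:

$\odot$ Suppose $I$ carries $\langle U_n\rangle$ and $E(I)\le N\in K^*_\lambda$. Let $J\subseteq I$ and $B\subseteq N$ have size $\le\theta_0$. Then there are $I'\subseteq I$, containing $J$ and a subinterval of each $U_n$, an order $X$, and an embedding $u:E(I'+X)\to N$ over $E(I')$, such that $B\subseteq u(E(J'))$ for some $J'$ of size $\le\theta_0$ with $J\subseteq J'\subseteq I'+X$.

To prove $\odot$, assume by 1.8 that $N\le E(I+\lambda)$. Choose $J'=S_0+X\subseteq I+\lambda$ of size $\le\theta_0$ that contains $J$ and supports $B$. Put $I_0=I$, $U^0_n=U_n$ and $u_0=\mathrm{id}_B$. At stage $k$ we have:

- sets $S_k\subseteq I_k\subseteq I$ with $|S_k|\le\theta_k$;
- intervals $U^k_n\subseteq U_n\cap I_k$ for $n\ge k$;
- a map $u_k$, from a subset of $E(S_k+X)$ into $N$, that preserves types over $E(I_k)$.

For $n\ge k$ choose a $(\theta_k^*)^+$-saturated $W_n\subseteq U^k_n$ of size $2^{\theta_k^*}$. Put $W=S_k\cup\bigcup_{n\ge k}W_n$, which is small. By 1.5(2), $u_k\cup\mathrm{id}_{E(W)}$ extends to an isomorphism $E(I+\lambda)\to N$. Let $u_{k+1}$ be its restriction to $E(S_k+X)$.

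Choose $T$ of size $\le\theta_k$, with $S_k\subseteq T\subseteq I$, such that the range of $u_{k+1}$ lies in $E(T+\lambda)$. For $n\ge k$ pick $s_n<t_n$ in $W_n$ lying in one cut of $T$; a tail of a monotone $\theta_k^+$-sequence provides them. Let $U^{k+1}_n$ be the interval $(s_n,t_n)$ of $L_n$, and put
$$I_{k+1}=S_k\cup\bigcup_{n\ge k}U^{k+1}_n,\qquad S_{k+1}=S_k\cup U^{k+1}_k.$$

By saturation of the $W_n$, every $\theta_k^*$-tuple in $E(I_{k+1})$ has a copy over $T$ in $E(W)$. The domain and range of $u_{k+1}$ lie in $E(T+\lambda)$. So $u_{k+1}$ preserves $\mathcal L_{\theta_k^*}$-types over $E(I_{k+1})$, and by 1.7 it preserves types over that model. This completes stage $k$. Finally $I'=\bigcup_kS_k$ and $u=\bigcup_ku_k$ witness $\odot$.

Now choose, for $i\le\delta$, an order $I^i$ carrying some $\langle U_{i,n}:n<\omega\rangle$, a nonempty $J_i\subseteq I^i$ of size $\le\theta_0$, and an embedding $g_i:E(I^i)\to M_i$, such that:

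- $J_j\subseteq J_i$ and $U_{i,n}\subseteq U_{j,n}$ for $j<i$;
- for $j<i$, the orders $I^j,I^i$ agree on $D_{j,i}=J_j\cup\bigcup_nU_{i,n}$, and $g_j,g_i$ agree on $E(D_{j,i})$;
- $A\cap M_i\subseteq g_{i+1}(E(J_{i+1}))$.

Start with $I^0=\sum_nL_n$, and use $\odot$ at successor steps. At a limit $i$, saturation gives intervals $U_{i,n}\subseteq\bigcap_{j<i}U_{j,n}$. Let $J_i$, $I^i$ and $g_i$ be the unions over $j<i$ of $J_j$, $D_{j,i}$ and $g_j\restriction E(D_{j,i})$ respectively. Then $g_\delta(E(J_\delta))$ witnesses $(*)$. $\square_{5.1}$
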